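# Universality for the zeros of matching polynomials of dense graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the matching polynomial of a graph on $N$ vertices with edge weights at most $1/N$. It equals the expected characteristic polynomial of a Hermitian random matrix whose independent centered entries have these weights as variances. No symmetry or low rank structure is assumed, so the theory of orthogonal polynomials does not apply. Under a primitivity and a boundedness condition we prove asymptotics of Plancherel–Rotach type at every point in the support of the density of zeros. In the bulk we locate each zero, together with its index, up to an error $O(N^{-2})$. At every point of the support the only possible scaling limits are the cosine, the Airy function and the Pearcey integrals.

**Keywords:** Matching polynomial, Lee–Yang zeros, Rigidity, Clock spacing, Pearcey integral

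**AMS Subject Classification:** 05C31, 41A60, 60B20, 82B20

## 1 Introduction

Heilmann and Lieb [10] proved that the matching polynomial of a graph with non-negative edge weights has only real zeros. These are the Lee–Yang zeros of the monomer-dimer model. They also have a spectral meaning. By Godsil and Gutman [9], the matching polynomial is the expected characteristic polynomial of a random matrix with independent centered entries. Its largest zero is central to the construction of Ramanujan graphs in [11].

For the complete graph the matching polynomial is a Hermite polynomial. The formulas of Plancherel and Rotach [13] then show that the zeros are locally equally spaced in the bulk, and that they follow the zeros of the Airy function at the edges. It is natural to ask whether this behavior is universal among dense graphs.

The distribution of the zeros on the global scale is known to converge for convergent sequences of bounded degree [1] and of dense graphs [5]. The limit is the semicircle law for quasirandom graphs [5] and for regular graphs of growing degree [8]. On the scale of single zeros, universality has been established for orthogonal polynomials [6], and the Pearcey integral appears for multiple Hermite polynomials [4]. These proofs rest on orthogonality relations. We are not aware of a result on this scale for general dense graphs, even regular ones.

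In this paper we treat a general matrix $S=(s_{ij})$ of weights. The density of zeros is then determined by the *quadratic vector equation* (QVE)

$$-\frac1{m_i}=z+\sum_j s_{ij}m_j,\qquad \operatorname{Im}m_i>0. \tag{1.1}$$

Ajanki, Erdős and Krüger [2, 3] showed that this density may be supported on several intervals, with square root edges and cubic root cusps. Our main result determines the matching polynomial on the scale of single zeros in all these regimes, including small gaps and small local minima (Theorems 1.3 and 1.5). It is a deterministic counterpart of bulk and cusp universality for the eigenvalues of the random matrix [3, 7].

The proof has three steps. First we write the polynomial as an $N$-dimensional Gaussian integral centered at $m$. The modulus of the integrand is controlled by the matrix $F=(|m_i|s_{ij}|m_j|)$. This matrix was introduced in [2], where it was observed that on the support it has norm one and a spectral gap. Second, we integrate out all directions except the top eigenvector of $F$, which produces a determinant. For real covariance matrices such a formula was proved by Yi [14]; see also McCullagh [12] for permanents. We use Yi's resummation of the quadratic terms and extend the formula to complex covariances by the Schwarz lemma. Third, we analyze the remaining one-dimensional integral. Its contour passes through two saddle points, corresponding to $m$ and $\overline m$, and nothing else contributes. They merge when the density vanishes.

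### 1.1 Set-up and main results

Operations on vectors are componentwise. We write $\langle x\rangle=N^{-1}\sum_i x_i$ and $x\cdot y=\sum_i x_iy_i$, without complex conjugation. For a symmetric matrix $T$ let $T[v]$ be the matrix $(v_iT_{ij}v_j)$, and set

$$Z_T(x):=\sum_M\ \prod_{\{i,j\}\in M}(-T_{ij})\prod_{i\text{ not covered by }M}x_i ,$$

where $M$ runs over the matchings of the complete graph on $\{1,\dots,N\}$. Let $S$ be symmetric with non-negative entries. Its **matching polynomial** is $\mu(z):=Z_S(z,\dots,z)$, with zeros $\lambda_1\ge\dots\ge\lambda_N$. If $H=H^*$ has independent centered entries with $\mathbb E|h_{ij}|^2=s_{ij}$, then $\mu(z)=\mathbb E\det(z-H)$.

For each $z$ in the upper half plane $\mathbb H$, equation (1.1) has a unique solution $m(z)$ [2, Theorem 2.1]. We impose the conditions of [3], with **model parameters** $p,P>0$ and $L\in\mathbb N$:

- **(A)** $s_{ij}\le 1/N$ for all $i,j$.
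- **(B)** $(S^L)_{ij}\ge p/N$ for all $i,j$.
- **(C)** $|m_i(z)|\le P$ for all $i$ and all $z\in\mathbb H$.

**Remark 1.1 (Scope).** Sufficient conditions for (C) are given in [2, Theorem 6.1]. In the bulk, away from the origin, (C) can be dropped (Remark 5.1). Conditions (A) and (B) exclude sparse graphs and bipartite graphs, and we make no claim about them.

The following facts are contained in [3, Theorem 4.1]. The relations $\lesssim$ and $\sim$ are defined in Convention 1.8.

**Proposition 1.2 (Solution of the QVE).** *Assume (A)–(C). Each $m_i$ is the Stieltjes transform of a probability density $\rho_i$ on $[-2,2]$, and $\rho_i\sim\rho_j$. The solution extends to $\overline{\mathbb H}$ with*
$$|m_i(z)|\sim(1+|z|)^{-1},\qquad \|m(z_1)-m(z_2)\|_\infty\lesssim|z_1-z_2|^{1/3}.$$

Put $\rho:=N^{-1}\sum_i\rho_i$, so that $\pi\rho=\langle\operatorname{Im}m\rangle$ on the real line. Using principal branches, define on $\mathbb H$

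$$\Lambda(z):=\int\log(z-x)\rho(x)\,dx,\qquad \mathcal L(z):=N\Lambda(z)-\tfrac12\operatorname{Tr}\log\big(1-S[m(z)]\big),\qquad \mathcal M:=e^{\mathcal L}.$$

This is meaningful because $\|S[m]\|<1$ by Lemma 2.2. On the real line we take boundary values.

**Theorem 1.3 (Asymptotics away from small densities).** *Assume (A)–(C) and fix $\varepsilon>0$.*

*(i) If $z\in\overline{\mathbb H}$ and $\operatorname{dist}(z,\operatorname{supp}\rho)\ge\varepsilon$, then $\mu(z)=\mathcal M(z)(1+O(N^{-1}))$.*

*(ii) There is $\delta>0$, depending only on $\varepsilon$ and the model parameters, with the following property. If $\rho(E)\ge\varepsilon$, then $\Lambda$ and $\mathcal L$ extend analytically to the disc $|z-E|\le\delta$. On this disc $\Lambda''$, $\mathcal L-N\Lambda$ and $(\mathcal L-N\Lambda)'$ are $O(1)$, and*

$$\mu(z)=\mathcal M(z)\big(1+O(N^{-1})\big)+\overline{\mathcal M(\bar z)}\,\big(1+O(N^{-1})\big). \tag{1.2}$$

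The zeros in the bulk are thus governed by the phase

$$\Psi(E):=\operatorname{Im}\mathcal L(E)=\pi N\int_E^\infty\rho(x)\,dx-\tfrac12\operatorname{Im}\operatorname{Tr}\log\big(1-S[m(E)]\big).$$

**Corollary 1.4 (Rigidity and clock spacing).** *Assume (A)–(C) and fix $\varepsilon>0$. If $\rho(\lambda_j)\ge\varepsilon$, then $\lambda_j$ is a simple zero and*

$$\Psi(\lambda_j)=\pi\big(j-\tfrac12\big)+O(N^{-1}),\qquad \lambda_j-\lambda_{j+1}=\frac{1+O(N^{-1})}{N\rho(\lambda_j)}. \tag{1.3}$$

Since $\Psi'=-\pi N\rho+O(1)$, this determines $\lambda_j$ up to $O(N^{-2})$.

To describe small densities, let $E\in\operatorname{supp}\rho$, $m=m(E)$ and $F:=S[|m|]$. By Lemma 2.2, $F$ has a positive eigenvector $f$ with eigenvalue $1$ and $\langle f^2\rangle=1$. Set

$$F_\perp:=F-N^{-1}ff^T,\qquad \chi:=\langle|m|f\rangle,\qquad \kappa:=\pi\rho(E)/\chi .$$

If $\rho(E)$ is small, then $\mathsf e:=\operatorname{sign}\operatorname{Re}m$ is well defined, and we put

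$$\sigma_0:=-\langle \mathsf e f^3\rangle,\qquad \psi_0:=\Big\langle \mathsf e f^2\,\frac{1+F_\perp}{1-F_\perp}(\mathsf e f^2)\Big\rangle .$$

Closely related quantities appear in the shape analysis of [2]. There it is shown that $\sigma_0=0$ at a cusp, and that $|\sigma_0|^3$ is comparable to the length of the adjacent gap at an internal edge. Our proofs do not use these two facts.

**Theorem 1.5 (Asymptotics at small densities).** *Assume (A)–(C). There is $\rho_*\sim1$ such that for every $E\in\operatorname{supp}\rho$ with $\rho(E)\le\rho_*$ there are real numbers $\sigma=\sigma_0+O(\kappa)$ and $\psi=\psi_0+O(\kappa)\sim1$ with the following properties. Put*
$$\tau:=\min\{N^{-1/4},(N|\sigma|)^{-1/3}\},$$
*fix $R\ge1$, and let $\xi\in\mathbb C$ with $|\xi|\le R$.*

*(i) If $\kappa\ge\tau$, there are $A>0$ and $\phi\in\mathbb R$, independent of $\xi$, such that for $w=\xi/(N\chi\kappa)$*

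$$\mu(E+w)=A\,e^{-Nw\operatorname{Re}\langle m\rangle}\Big(\cos(\xi-\phi)+O\big((\tau/\kappa)^{3/2}\big)\Big).$$

*(ii) If $\kappa\le R\tau$, there is a real $A\neq0$, independent of $\xi$, such that for $w=\xi/(N\chi\tau)$*

$$\mu(E+w)=A\,e^{-Nw\operatorname{Re}\langle m\rangle}\big(\mathcal J(\xi)+O(\tau)\big).$$

*Here, with $b_3:=N\sigma\tau^3$, $b_4:=N\psi\tau^4$ and $k:=\kappa/\tau$,*

$$\mathcal J(\xi):=\int_{\mathbb R}\exp\Big(-b_4\Big(\frac{r^4}4-\frac{k^2r^2}2\Big)-ib_3\Big(\frac{r^3}3-k^2r\Big)-i\xi r\Big)\,dr. \tag{1.4}$$

For $\nu\in\mathbb R$ the Pearcey integral is $\mathrm{Pe}_\nu(\xi):=\int_{\mathbb R}e^{-r^4/4+\nu r^2/2-i\xi r}dr$.

**Corollary 1.6 (Universality).** *Let $S^{(N)}$ satisfy (A)–(C) with fixed model parameters, and let $E_N\in\operatorname{supp}\rho^{(N)}$. Along a subsequence there are real $A_N\ne0$, $B_N$ and $\ell_N>0$ such that*
$$A_Ne^{B_N\xi}\mu(E_N+\ell_N\xi)$$
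*converges locally uniformly on $\mathbb C$ to $\cos$, $\mathrm{Ai}$ or some $\mathrm{Pe}_\nu$, composed with an invertible real affine map. The rescaled zeros converge to the zeros of the limit.*

**Corollary 1.7 (Largest zeros and regular graphs).** *Let $0>\mathfrak a_1>\mathfrak a_2>\dots$ be the zeros of $\mathrm{Ai}$.*

*(i) Assume (A)–(C) and evaluate $f$ and $\chi$ at $E_+:=\max\operatorname{supp}\rho$. For each fixed $j$,*
$$\lambda_j=E_++\mathfrak a_j\langle f^3\rangle^{1/3}\chi^{-1}N^{-2/3}+O(N^{-1}).$$

*(ii) Fix $\varepsilon>0$. Consider a $d$-regular graph with $d\ge\varepsilon N$ whose adjacency eigenvalues $\alpha_1=d,\alpha_2,\dots,\alpha_N$ satisfy $|\alpha_l|\le(1-\varepsilon)d$ for $l\ge2$. Write the $j$-th largest zero of its matching polynomial (with unit weights) as $2\sqrt d\cos\phi_j$, where $\phi_j\in[0,\pi]$. If $\phi_j\in[\varepsilon,\pi-\varepsilon]$, then*

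$$N(\phi_j-\sin\phi_j\cos\phi_j)-\frac12\sum_l\arg\Big(1-e^{-2i\phi_j}\frac{\alpha_l}d\Big)=\pi\big(j-\tfrac12\big)+O(N^{-1}).$$

*For fixed $j$ the zero equals $\sqrt d\,\big(2+\mathfrak a_jN^{-2/3}+O(N^{-1})\big)$.*

**Convention 1.8 (Constants).** The constants $c,C>0$, and those implicit in $O(\cdot)$, $\lesssim$ and $\sim$, depend only on the model parameters and on the quantities fixed in the statement at hand. We write $x\lesssim y$ for $x\le Cy$, and $x\sim y$ if also $y\lesssim x$. The dimension $N$ is always larger than such a constant. Assumptions (A)–(C) are in force from now on.

## 2 Reduction to a one-dimensional integral

### 2.1 Gaussian products

Every complex symmetric matrix has a Takagi factorization $K=Q\Sigma Q^T$, with $Q$ unitary and $\Sigma$ the diagonal matrix of singular values. Hence there is a complex linear image $\zeta$ of a real Gaussian vector with $\mathbb E\zeta\zeta^T=K$. We denote its expectation by $\mathbb E_K$. For polynomials $h$,

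$$\mathbb E_K\,h(\zeta)e^{y\cdot\zeta}=e^{y\cdot Ky/2}\,\mathbb E_K\,h(\zeta+Ky). \tag{2.1}$$

By Wick's rule these expectations depend only on $K$, and $Z_T(x)=\mathbb E_{-T}\prod_i(x_i+\zeta_i)$.

For a vector $v$ with non-zero entries put $g_T(v):=\frac12v\cdot Tv-\sum_i\log(-v_i)$. Rescaling $\zeta_i$ by $-v_i$ and using (2.1) gives

$$Z_T(x)=e^{g_T(v)}\,\mathbb E_{-T[v]}\prod_i\big(-v_i(x+Tv)_i+\zeta_i\big)e^{-\zeta_i}. \tag{2.2}$$

Define $W(K):=\mathbb E_K\prod_i(1+\zeta_i)e^{-\zeta_i}$. If $v=v(x)$ solves $-1/v=x+Tv$, then

$$Z_T(x)=e^{g_T(v)}\,W(-T[v]),\qquad d\,g_T(v)=-v\cdot dx. \tag{2.3}$$

The second identity follows by pairing the differentiated equation $dv/v^2=dx+T\,dv$ with $v$. It shows in particular that

$$g_S(m(z))=N\Lambda(z), \tag{2.4}$$

since both sides have derivative $-N\langle m\rangle$ and their difference vanishes at $i\infty$.

We will use the following bound, valid for $b,\zeta\in\mathbb C$:

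$$|(1+b+\zeta)e^{-\zeta}|\le\exp\Big(|b|+\tfrac12|\zeta|^2-\tfrac12\big(|1+\zeta|-1\big)^2\Big). \tag{2.5}$$

It follows from $r\le e^{r-1}$, because the exponent equals $|b|+|1+\zeta|-1-\operatorname{Re}\zeta$. The proof of the next lemma is given in the appendix.

**Lemma 2.1 (Determinant formula).** *Fix $c_0\in(0,1)$ and $C_0>0$. Let $K$ be complex symmetric with $\|K\|\le1-c_0$ and $|K_{ij}|\le C_0/N$. Then $\operatorname{Tr}\log(1+K)=O(1)$ and*

$$W(K)=e^{-\frac12\operatorname{Tr}\log(1+K)}\big(1+O(N^{-1})\big).$$

### 2.2 The matrix $F$

The following properties of $F=S[|m|]$ go back to [2]. We include the short proof. Note that $\|S[m]\|=\|F\|$.

**Lemma 2.2 (Spectrum of $F$).** *(i) We have $\|F\|<1$ on $\mathbb H$. If $\operatorname{dist}(z,\operatorname{supp}\rho)\ge\varepsilon$, then $\|F\|\le1-c$.*

*(ii) For $E\in\operatorname{supp}\rho$ there is a vector $f$ with*
$$f_i\sim1,\qquad \langle f^2\rangle=1,\qquad Ff=f,\qquad \|F_\perp\|\le1-c,\qquad \frac{\operatorname{Im}m}{|m|}=\kappa f .$$

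*Proof.* Let $\eta=\operatorname{Im}z$ and $h=\operatorname{Im}m/|m|$. The imaginary part of (1.1) reads

$$h=Fh+\eta|m|. \tag{2.6}$$

For $\eta>0$ the Schur test gives $\|F\|<1$. Put $d_z=\operatorname{dist}(z,\operatorname{supp}\rho)$. The Stieltjes representation gives $\operatorname{Im}m_i\le\eta/d_z^2$. If $d_z\ge\varepsilon$, then $\eta|m_i|\ge d_z^2|m_i|^2h_i\ge ch_i$. This proves (i) for $\eta>0$, and real $z$ follow by continuity.

If $\rho(E)>0$, take for $f$ the normalization of $h$. Its entries are comparable because $\rho_i\sim\rho_j$, and $Ff=f$ by (2.6). Averaging $\operatorname{Im}m=|m|h$ identifies the normalizing factor as $\kappa$. By (B), the symmetric matrix $F^L-cN^{-1}ff^T$ has non-negative entries for small $c$. It has the positive eigenvector $f$, so its norm is $1-c$. On the orthogonal complement of $f$ it agrees with $F^L$. Hence $\|F_\perp\|^L\le1-c$.

Every other point of $\operatorname{supp}\rho$ is a limit of points with $\rho>0$. There (ii) follows by passing to a subsequence at fixed $N$. ∎

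### 2.3 The integral along the top eigenvector

Fix $E\in\operatorname{supp}\rho$ and write $m=m(E)$. Put

$$u:=\frac m{|m|},\qquad a:=\frac f{|m|},\qquad S_\perp:=S-N^{-1}aa^T,\qquad \beta:=\operatorname{Re}\langle uf\rangle .$$

Then $S_\perp[m]=F_\perp[u]$, and Lemma 2.2 gives $\langle am\rangle=\langle uf\rangle=\beta+i\kappa$.

A Gaussian vector with second moments $-S$ is the sum of one with second moments $-S_\perp$ and of $i\vartheta a$, where $\vartheta$ is an independent real Gaussian of variance $1/N$. Shifting the contour to $\vartheta=s-i\beta$, we obtain

$$\mu(E+w)=\sqrt{\frac N{2\pi}}\int_{\mathbb R}I(s,w)\,ds,\qquad I(s,w):=e^{N(\beta+is)^2/2}\,Z_{S_\perp}\big(E+w+(\beta+is)a\big). \tag{2.7}$$

The function $I$ is entire and satisfies

$$I(-\bar s,\bar w)=\overline{I(s,w)}. \tag{2.8}$$

We abbreviate $t:=s-\kappa$. The QVE at $E$ takes the form

$$-1/m=E+(\beta+i\kappa)a+S_\perp m. \tag{2.9}$$

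The next lemma shows that only neighborhoods of $s=\pm\kappa$ contribute to (2.7).

**Lemma 2.3 (Bound on the integrand).** *For $s\in\mathbb R$ and $w\in\mathbb C$,*

$$|I(s,w)|\le|e^{N\Lambda(E)}|\exp\Big(C\sqrt N+CN|w|-cN\frac{(s^2-\kappa^2)^2}{1+s^2}\Big).$$

*Proof.* Apply (2.2) with $T=S_\perp$ and $v=m$. By (2.4) and (2.9),

$$I(s,w)=e^{N\Lambda(E)-Nt^2/2}\;\mathbb E\prod_i(1-wm_i+\zeta_i)e^{-\zeta_i},\qquad \zeta=-it\,uf+\zeta',$$

where $\zeta'$ has second moments $-F_\perp[u]$.

Let $q_l$ be a real orthonormal basis of eigenvectors of $F_\perp$ in the complement of $f$, with eigenvalues $\gamma_l$. We realize $\zeta'$ as $iu\sum_l\sqrt{\gamma_l}\,x_lq_l$ with independent standard Gaussians $x_l$. By orthogonality,

$$\|\zeta\|_2^2=Nt^2+\|\zeta'\|_2^2,\qquad \|\zeta'\|_2^2=\sum_l|\gamma_l|x_l^2 .$$

Since $\operatorname{Im}u=\kappa f$, we have $|1-itu_if_i|^2=1+f_i^2(s^2-\kappa^2)$. Therefore $r_i:=|1-itu_if_i|-1$ satisfies $r_i^2\gtrsim(s^2-\kappa^2)^2/(1+s^2)$. For $\epsilon\in(0,1)$ the triangle inequality gives

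$$\big(|1+\zeta_i|-1\big)^2\ge\tfrac\epsilon2r_i^2-\epsilon|\zeta_i'|^2 .$$

We insert this into (2.5). The factors $e^{\pm Nt^2/2}$ cancel, and

$$|I(s,w)|\le|e^{N\Lambda(E)}|\;e^{CN|w|-\frac\epsilon4\sum_ir_i^2}\prod_l\big(1-(1+\epsilon)|\gamma_l|\big)^{-1/2},$$

provided $\epsilon\sim1$ is so small that $(1+\epsilon)\|F_\perp\|\le1-c$. The entries of $F_\perp$ are $O(1/N)$. Thus $\sum\gamma_l^2\lesssim1$, so $\sum|\gamma_l|\lesssim\sqrt N$, and the product is at most $e^{C\sqrt N}$. ∎

Near $s=\kappa$ we evaluate $I$ by solving

$$-1/\widetilde m=E+w+(\beta+is)a+S_\perp\widetilde m. \tag{2.10}$$

**Lemma 2.4 (Local form of the integrand).** *There are $\delta_*,r_*\sim1$ such that for complex $|t|,|w|\le\delta_*$, equation (2.10) has a unique solution $\widetilde m=m(1+y)$ with $\|y\|_\infty\le r_*$. It is analytic in $(s,w)$, and $\|y\|_\infty\lesssim|t|+|w|$. Moreover,*

$$I(s,w)=e^{N\Theta(s,w)}D(s,w)\big(1+O(N^{-1})\big), \tag{2.11}$$

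*where*

$$\Theta:=\tfrac12(\beta+is)^2+N^{-1}g_{S_\perp}(\widetilde m),\qquad D:=e^{-\frac12\operatorname{Tr}\log(1-S_\perp[\widetilde m])}.$$

*The functions $\Theta-\Lambda(E)$ and $\log D$ are analytic, and they are $O(1)$ together with their derivatives of any fixed order. Finally, $\Theta(\kappa,0)=\Lambda(E)$ and*

$$\partial_s\Theta=i\big(\beta+is-\langle a\widetilde m\rangle\big)=-t-i\langle ufy\rangle,\qquad \partial_w\Theta=-\langle\widetilde m\rangle, \tag{2.12}$$

$$-\partial_s^2\Theta=\frac{\det(1-S[\widetilde m])}{\det(1-S_\perp[\widetilde m])}. \tag{2.13}$$

*Proof.* Let $X=F_\perp[u]$ and $B=(1-X)^{-1}$. The entries of $X$ are $O(1/N)$, its rows have $\ell^2$-norm $O(N^{-1/2})$, and $\|B\|\lesssim1$. From $B=1+X+XBX$ we get $\|B\|_{\infty\to\infty}\lesssim1$. By (2.9), equation (2.10) is equivalent to

$$y=B\Big(wm+it\,uf+\frac{y^2}{1+y}\Big). \tag{2.14}$$

For small $r_*$ and $\delta_*$ the right hand side is a contraction of the ball $\|y\|_\infty\le r_*$. This gives the statements about $y$.

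After decreasing $\delta_*$ we have $\|S_\perp[\widetilde m]\|\le1-c$. Now (2.11) follows from (2.3) and Lemma 2.1, with the logarithms in $g_{S_\perp}$ continued from $y=0$. The bounds on derivatives follow from Cauchy's estimate after halving $\delta_*$. The value $\Theta(\kappa,0)$ follows from (2.4), and (2.12) from (2.3).

Differentiating (2.10) gives $\partial_s\widetilde m=i(\widetilde m^{-2}-S_\perp)^{-1}a$. Hence
$$-\partial_s^2\Theta=1-\big\langle a\,(\widetilde m^{-2}-S_\perp)^{-1}a\big\rangle .$$
This is (2.13) by the determinant formula for a rank one perturbation. ∎

## 3 Asymptotics away from small densities

*Proof of Theorem 1.3.* By (2.3) and (2.4), $\mu=e^{N\Lambda}W(-S[m])$. Part (i) therefore follows from Lemmas 2.1 and 2.2. For part (ii) let $\rho(E)\ge\varepsilon$, so that $\kappa\sim1$.

**The saddle point.** By (2.12), $\partial_s\Theta(\kappa,0)=0$. Put $\alpha=-\partial_s^2\Theta(\kappa,0)$. Comparing (2.11) with Lemma 2.3 at $w=0$ and small real $t>0$ gives

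$$-\tfrac12t^2\operatorname{Re}\alpha-Ct^3\le-ct^2+CN^{-1/2}.$$

Taking for $t$ a sufficiently small constant, we find $\operatorname{Re}\alpha\gtrsim1$.

Fix a small constant $\delta_1<\kappa/2$ such that $-\operatorname{Re}\partial_s^2\Theta\gtrsim1$ for $|t|,|w|\le3\delta_1$. Then fix a constant $\delta\ll\delta_1^2$. For $|w|\le2\delta$ there is a critical point $s(w)=\kappa+O(|w|)$ of $\Theta(\cdot,w)$, analytic in $w$.

We deform $[\kappa-\delta_1,\kappa+\delta_1]$ into $s(w)+[-\delta_1,\delta_1]$ and two connecting segments of length $O(\delta)$. On the long segment $\operatorname{Re}\Theta$ decreases quadratically away from $s(w)$. The short segments give exponentially small contributions. Laplace's method yields

$$T(w):=\sqrt{\frac N{2\pi}}\int_{\kappa-\delta_1}^{\kappa+\delta_1}I(s,w)\,ds=e^{N\widetilde\Lambda(w)}\widetilde D(w)\big(1+O(N^{-1})\big).$$

Here $\widetilde\Lambda$ and $\widetilde D$ are the values of $\Theta$ and $D\,(-\partial_s^2\Theta)^{-1/2}$ at $(s(w),w)$. The functions $\widetilde\Lambda-\Lambda(E)$ and $\log\widetilde D$ are analytic and $O(1)$.

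By (2.8), the corresponding interval around $-\kappa$ contributes $\overline{T(\bar w)}$. By Lemma 2.3 the rest of the real line contributes $O(e^{-cN}|T(w)|)$, because $\delta\ll\delta_1^2$.

**Identification.** At $s=s(w)$ we have $\beta+is=\langle a\widetilde m\rangle$ by (2.12). Thus (2.10) becomes the QVE at $E+w$. Since $\operatorname{Im}m_i\gtrsim1$, we have $\operatorname{Im}\widetilde m_i>0$ for small $\delta$. By uniqueness, $\widetilde m=m(E+w)$ whenever $\operatorname{Im}w>0$. For such $w$, (2.4) and (2.13) give

$$\widetilde\Lambda(w)=\Lambda(E+w),\qquad \widetilde D(w)^{-2}=\det\big(1-S[m(E+w)]\big).$$

Hence $e^{N\widetilde\Lambda}\widetilde D=\pm\mathcal M(E+w)$, with a sign independent of $w$.

Since $\widetilde\Lambda'(0)=-\langle m\rangle$, we have
$$\operatorname{Re}\big(\widetilde\Lambda(i\delta)-\widetilde\Lambda(-i\delta)\big)=2\pi\rho(E)\delta+O(\delta^2)\gtrsim1 .$$
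So at $w=i\delta$ the term $\overline{T(\bar w)}$ is negligible, and part (i) shows that the sign is $+$. This proves the analytic continuation and (1.2).

The bounds on derivatives follow from Cauchy's estimate. The function $\mathcal L-N\Lambda$ is $O(1)$ at $E+i\delta$ by Lemma 2.1, and hence on the whole disc. ∎

## 4 Asymptotics at small densities

We now assume $\kappa\le\kappa_*$, where $\kappa_*\sim1$ is chosen below. Since $\kappa\sim\rho(E)$, this determines $\rho_*$. Both points $s=\pm\kappa$ now lie in the domain of Lemma 2.4.

### 4.1 Coefficients of the phase

**Lemma 4.1 (Normal form).** *There is $\delta_0\sim1$ such that for $\kappa\le\delta_0/2$ and $|s|,|w|\le\delta_0$,*

$$\partial_s\Theta(s,0)=-(s^2-\kappa^2)\,q(s),\qquad q(s)=i\sigma+\psi s+O(|s|^2), \tag{4.1}$$

$$\Theta(s,w)-\Theta(s,0)=-w\operatorname{Re}\langle m\rangle-i\chi ws+O\big(|w|(|s|^2+\kappa^2+|w|)\big). \tag{4.2}$$

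*The function $q$ is analytic and bounded. The numbers $\sigma=\sigma_0+O(\kappa)$ and $\psi=\psi_0+O(\kappa)\sim1$ are real, and so is $e^{N\Theta(0,0)}D(0,0)$.*

*Proof.* The vector $\overline{\widetilde m(-\bar s,\bar w)}$ solves (2.10). Since $\overline m=m(1+O(\kappa))$, it has the form $m(1+O(\delta_0))$. For small $\delta_0$, uniqueness shows that it equals $\widetilde m(s,w)$. In particular $\widetilde m(0,0)$ is real, which gives the last claim. By (2.12), the function $G(s):=\partial_s\Theta(s,0)$ satisfies $\overline{G(-\bar s)}=-G(s)$. Thus $G(-\kappa)=G(\kappa)=0$.

We next expand (2.14) at $w=0$ as $y=y_1t+y_2t^2+y_3t^3+\dots$, where

$$y_1=iB(uf),\qquad y_2=B(y_1^2),\qquad y_3=B(2y_1y_2-y_1^3).$$

We have $u=\mathsf e+O(\kappa)$. By the resolvent identity, $B$ differs from $B_0:=(1-F_\perp[\mathsf e])^{-1}$ by $O(\kappa)$ in the $\ell^\infty$ operator norm. Moreover $B_0$ is symmetric and fixes $\mathsf ef$. Therefore, up to errors $O(\kappa)$,

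$$y_1=i\,\mathsf ef,\qquad y_2=-B_0(f^2),\qquad \langle ufy_2\rangle=\sigma_0,$$
$$\langle ufy_3\rangle=-i\big\langle f^2\,(2B_0-1)(f^2)\big\rangle=-i\psi_0 .$$

By (2.12), the Taylor coefficients of $G$ at $s=\kappa$ of orders one, two and three are $0$, $-i\sigma_0$ and $-\psi_0$, again up to $O(\kappa)$. In particular $G$ has a double zero if $\kappa=0$.

In all cases $q:=-G/(s^2-\kappa^2)$ is therefore analytic, and it is bounded by the maximum principle. Comparing coefficients gives $q(0)=i\sigma_0+O(\kappa)$ and $q'(0)=\psi_0+O(\kappa)$. The symmetry of $G$ shows that $q(0)$ is imaginary and $q'(0)$ is real. Since $\|F_\perp\|\le1-c$, we have $\psi_0\sim\langle f^4\rangle\sim1$. This proves (4.1).

Finally,
$$\langle\widetilde m\rangle=\langle m\rangle+it(\chi+O(\kappa))+O(|t|^2+|w|),\qquad \operatorname{Im}\langle m\rangle=\chi\kappa .$$
Integrating the second formula in (2.12) gives (4.2). ∎

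### 4.2 The contour

The real axis does not resolve the cubic term of $\Theta$, so we bend it. Let $\theta=\pi/12$ if $\sigma\ge0$ and $\theta=-\pi/12$ otherwise. For a small constant $\delta\sim1$ put

$$\Gamma:=\{\kappa+xe^{-i\theta}:\ -\kappa/\cos\theta\le x\le\delta\}.$$

This segment starts on the imaginary axis, where it meets its mirror image under $s\mapsto-\bar s$.

**Lemma 4.2 (Descent).** *If $\delta$, and then $\kappa_*$, are small enough, then on $\Gamma$*

$$\operatorname{Re}\big(\Theta(s,0)-\Theta(\kappa,0)\big)\le-c\,x^2(|x|+\kappa)(|\sigma|+|x|+\kappa). \tag{4.3}$$

*For $|w|\lesssim N^{-2/3}$ and $T(w):=\sqrt{N/2\pi}\int_\Gamma I(s,w)\,ds$ we have*

$$\mu(E+w)=T(w)+\overline{T(\bar w)}+O\big(e^{-cN}|e^{N\Lambda(E)}|\big). \tag{4.4}$$

*Proof.* We treat $\sigma\ge0$. In the other case all angles change sign. On $\Gamma$ we have

$$|s|\sim|s+\kappa|\sim|x|+\kappa,\qquad \arg(s+\kappa)\in[-\theta,\theta],\qquad \arg s\in[-\theta,\tfrac\pi2].$$

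Let $\gamma$ be the argument of $e^{-2i\theta}(s+\kappa)$. Then $\gamma\in[-3\theta,-\theta]$ and $\gamma+\arg s\in[-4\theta,\frac\pi2-\theta]$. Consequently

$$\operatorname{Re}\big(e^{i\gamma}(i\sigma+\psi s)\big)\ge(\sigma+\psi|s|)\sin\theta .$$

For small $\delta$ and $\kappa_*$ this absorbs the error term in (4.1). Since
$$\frac d{dx}\Theta(s,0)=-x\,e^{-2i\theta}(s+\kappa)q(s),$$
integration gives (4.3).

We join the end of $\Gamma$ to the real axis by the arc $\kappa+\delta e^{-i\theta'}$, where $0\le\theta'\le\theta$. On this arc (4.1) gives

$$\operatorname{Re}\big(\Theta(s,0)-\Theta(\kappa,0)\big)=-\frac{\sigma\delta^3}3\sin3\theta'-\frac{\psi\delta^4}4\cos4\theta'+O(\delta^5+\kappa)\le-c\delta^4,$$

if $\kappa_*\ll\delta^4$. Changing $w$ from $0$ to $O(N^{-2/3})$ does not affect this bound. The ray $s\ge\kappa+\delta$ is handled by Lemma 2.3. The mirror images of these three pieces are handled by (2.8). Now (4.4) follows from (2.7) and Cauchy's theorem. ∎

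### 4.3 Proof of Theorem 1.5

By the definition of $\tau$,

$$1\le N\tau^3(|\sigma|+\tau)\le2,\qquad N^{-1/3}\lesssim\tau\le N^{-1/4}. \tag{4.5}$$

In both parts $|w|\lesssim N^{-2/3}$, so (4.4) applies. We compare exponentials by $|e^X-e^Y|\le|X-Y|\max\{|e^X|,|e^Y|\}$.

**Separated saddle points.** Let $\kappa\ge\tau$ and $\Omega:=N\kappa^3(|\sigma|+\kappa)$. Then $(\kappa/\tau)^3\le\Omega\lesssim N$. Substitute $x=\kappa\Omega^{-1/2}r$. By (4.1),
$$|\partial_s^3\Theta(s,0)|\lesssim|\sigma|+\kappa+|x|,$$
and by (2.12), $\partial_w\Theta=-\langle m\rangle+O(|x|+|w|)$. Therefore

$$N\big(\Theta(s,w)-\Lambda(E)\big)+Nw\langle m\rangle=-N\kappa\,q(\kappa)e^{-2i\theta}x^2+O\big(\Omega^{-1/2}(1+|r|)^4\big).$$

Here we used $N|w||x|\lesssim\Omega^{-1/2}|r|$ and $N|w|^2\lesssim\Omega^{-1}$.

The first term on the right has modulus comparable to $r^2$. By (4.3) and its proof, this term and the left hand side both have real part at most $C-cr^2$. Also $D(s,w)=D(\kappa,0)(1+O(\Omega^{-1/2}(1+|r|)))$, and the range of $r$ contains $[-\Omega^{1/2},\Omega^{1/2}]$. Gaussian integration gives

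$$T(w)=T_0\,e^{-Nw\langle m\rangle}\big(1+O(\Omega^{-1/2})\big),$$

where $T_0$ is independent of $w$ and $|T_0|\gtrsim|e^{N\Lambda(E)}|$. Since $Nw\operatorname{Im}\langle m\rangle=\xi$, part (i) follows from (4.4), with $A=2|T_0|$ and $\phi=\arg T_0$.

**Merging saddle points.** Let $\kappa\le R\tau$ and substitute $s=\tau r$. Denote the exponent in (1.4) by $Q(r)$. By Lemma 4.1 and (4.5),

$$N\big(\Theta(s,w)-\Theta(0,0)\big)+Nw\operatorname{Re}\langle m\rangle=Q(r)+O\big(\tau(1+|r|)^5\big). \tag{4.6}$$

Indeed, $N\tau^5$, $N|w|\tau^2$ and $N|w|^2$ are all $O(\tau)$.

We have $N|\Theta(\kappa,0)-\Theta(0,0)|\lesssim1$, and the terms involving $w$ on the left of (4.6) sum to $O(1+|r|)$. By (4.3) and (4.5), the left hand side of (4.6) therefore has real part at most $C-c|r|^3$ on $\Gamma$. The same bound holds for $Q$ on the infinite prolongation of $\Gamma$, because the proof of (4.3) applies to $q(s)=i\sigma+\psi s$ without restriction on $x$.

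Furthermore $D(s,w)=D(0,0)(1+O(\tau(1+|r|)))$. Thus

$$T(w)=A\,e^{-Nw\operatorname{Re}\langle m\rangle}\Big(\int e^{Q(r)}dr+O(\tau)\Big),\qquad A:=\tau\sqrt{\frac N{2\pi}}\;e^{N\Theta(0,0)}D(0,0),$$

where the integral runs over the prolonged and rescaled contour. The constant $A$ is real by Lemma 4.1, and $|A|\sim\tau\sqrt N\,|e^{N\Lambda(E)}|$.

The term $\overline{T(\bar w)}$ supplies the integral of $e^Q$ over the mirror image. Since $b_4>0$ and $|\theta|<\pi/8$, the union of the two contours can be deformed to the real axis. Together with (4.4) this proves part (ii). ∎

## 5 Rigidity and universality of the zeros

### 5.1 Proof of Corollary 1.4

By Proposition 1.2, $\rho\ge\varepsilon/2$ on an interval of length $\sim1$ around $\lambda_j$. On this interval $\Psi'=-\pi N\rho+O(1)$, and $\rho$ is Lipschitz continuous, by Theorem 1.3. Let $E_l$ denote the point of the interval at which $\Psi=\pi l$. We claim that $\mu(E_l)\ne0$ and that exactly $l$ zeros exceed $E_l$.

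Let $z=E_l+i\eta$. For $0\le\eta\le\delta$, Taylor expansion gives

$$\frac{\overline{\mathcal M(\bar z)}}{\mathcal M(z)}=\exp\big(-2i\Psi(E_l)-2\pi N\rho(E_l)\eta+O(N\eta^2+\eta)\big).$$

For $\eta\le N^{-2/3}$ this ratio is within $o(1)$ of the interval $[0,1]$. For $N^{-2/3}\le\eta\le\delta$ it is $o(1)$, after decreasing $\delta$ if necessary. Hence $\operatorname{Re}(\mu/\mathcal M)\ge1/2$ for $\eta\le\delta$ by (1.2). The same holds for $\eta\ge\delta$ by Theorem 1.3(i).

The continuous function $\sum_n\arg(z-\lambda_n)-\operatorname{Im}\mathcal L(z)$ is an argument of $\mu/\mathcal M$, and it vanishes as $\eta\to\infty$. It therefore stays in $(-\pi/2,\pi/2)$. At $\eta=0$ it equals $\pi\#\{n:\lambda_n>E_l\}-\pi l$. This proves the claim.

Thus $\lambda_j$ is the only zero in $(E_j,E_{j-1})$, and it is simple. By (1.2), $\cos\Psi(\lambda_j)=O(N^{-1})$, which gives the first formula in (1.3). The second follows by applying the first to $j$ and $j+1$. ∎

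**Remark 5.1 (Removing (C) in the bulk).** Assume only (A) and (B). Let $E$ be real with $|E|\ge\varepsilon$. Suppose that (1.1) has a solution $m$ at $E$ with $\langle\operatorname{Im}m\rangle\ge\varepsilon$. Then (2.6) gives $\|F\|=1$, and the QVE gives $|E||m|\le\mathbf 1+F\mathbf 1$. Hence $\langle|m|^2\rangle\le4/E^2$. It follows that $|E|\lesssim1$, and then $|m_i|\gtrsim1$ by the QVE. Iterating $\operatorname{Im}m=|m|^2S\operatorname{Im}m$ and using (B), we get $\operatorname{Im}m_i\gtrsim1$ and $|m_i|^{-1}\ge(S\operatorname{Im}m)_i\gtrsim1$.

These bounds replace Proposition 1.2 in Lemma 2.2(ii), and Section 3 extends them to a neighborhood of $E$. For $\eta=\operatorname{Im}z>0$, each $m_i$ is still the Stieltjes transform of a probability measure [2, Theorem 2.1]. Thus $(|z|+1/\eta)^{-1}\le|m_i|\le1/\eta$, which suffices for Theorem 1.3(i) on the vertical rays used above. So Theorem 1.3(ii) and Corollary 1.4 hold near $E$. This applies, for example, to every graph of minimum degree at least $(\frac12+\varepsilon)N$, for which (B) holds with $L=2$.

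### 5.2 Proof of Corollary 1.6

We pass to subsequences freely. If $\rho(E_N)\ge\rho_*$, then expanding (1.2) at $z=E_N+\xi/(\pi N\rho(E_N))$ gives the cosine. If $\rho(E_N)\le\rho_*$ and $\kappa/\tau\to\infty$, then Theorem 1.5(i) gives the cosine. Otherwise Theorem 1.5(ii) applies, and we may assume that $b_3$, $b_4$ and $k$ converge. Note that $\max\{|b_3|,b_4/\psi\}=1$.

Suppose that $b_4\to0$. Then $b_3=\pm1$ for large $N$. Evaluating (1.4) on the bent contour of Section 4.3 gives

$$\mathcal J(\xi)=2\pi\,\mathrm{Ai}(b_3\xi-k^2)+O(b_4). \tag{5.1}$$

Suppose instead that $b_4$ has a positive limit. The shift $r\mapsto r-ib_3/(3b_4)$ removes the cubic term from (1.4). It leaves the quadratic coefficient real and the linear coefficient imaginary. Up to a real factor $Ae^{B\xi}$ and a real affine change of $\xi$, the function $\mathcal J$ then becomes $\mathrm{Pe}_\nu$ with

$$\nu=\sqrt{N\psi}\,\Big(\kappa^2-\frac{\sigma^2}{3\psi^2}\Big).$$

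In all cases the convergence of the zeros follows from Hurwitz's theorem. ∎

### 5.3 Proof of Corollary 1.7

**Largest zeros.** We first show, by the induction of [10], that no zero exceeds $E_+$. For $x>E_+$ the vector $v=-m(x)$ is positive and solves $1/v=x-Sv$. Let $\mu_V$ be the matching polynomial of the subgraph induced by $V$, evaluated at $x$. Induction on $|V|$ shows that $\mu_V>0$ and $\mu_{V\setminus i}/\mu_V\le v_i$ for $i\in V$, because

$$\frac{\mu_V}{\mu_{V\setminus i}}=x-\sum_{l\in V\setminus i}s_{il}\frac{\mu_{V\setminus\{i,l\}}}{\mu_{V\setminus i}}\ge x-(Sv)_i=\frac1{v_i}.$$

At $E_+$ we have $\kappa=0$ and $\mathsf e=-\mathbf 1$, so $\sigma=\langle f^3\rangle\sim1$. Hence $\tau=(N\sigma)^{-1/3}$, $b_3=1$ and $b_4=O(N^{-1/3})$. The zeros of $\mathrm{Ai}$ are simple. Part (i) now follows from Theorem 1.5(ii), (5.1) and Rouché's theorem.

**Regular graphs.** Let $\mathcal A$ be the adjacency matrix and $S=\mathcal A/N$. The zeros for unit weights are $\sqrt N\lambda_j$. The rows of $\mathcal A/d$ have $\ell^2$-norm $d^{-1/2}$, so for $L\ge3$

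$$\big|((\mathcal A/d)^L)_{il}-N^{-1}\big|\le(1-\varepsilon)^{L-2}/d .$$

This gives (B) for a constant $L$. The solution of the QVE has equal components, and $\rho$ is the semicircle law of radius $2\sqrt{d/N}$. In particular (C) holds.

At $E=2\sqrt{d/N}\cos\phi$ we have
$$m_i=-\sqrt{N/d}\;e^{-i\phi},\qquad \pi\int_E^\infty\rho=\phi-\sin\phi\cos\phi .$$
Moreover $f=\mathbf 1$ and $\chi=\sqrt{N/d}$. Substituting these into Corollary 1.4 and part (i) proves (ii). ∎

## A Appendix

*Proof of Lemma 2.1.* Let $R_0=(1-c_0)^{-1/2}>1$ and $|\omega|\le R_0$, so that $\|\omega K\|\le\sqrt{1-c_0}$. The Hilbert–Schmidt norm of $K$ is at most $C_0$. Hence $|\operatorname{Tr}K|\le C_0$ and $|\operatorname{Tr}K^l|\le C_0^2\|K\|^{l-2}$ for $l\ge2$. It follows that $\operatorname{Tr}\log(1+\omega K)=O(1)$. We must show that the analytic function

$$U(\omega):=W(\omega K)\,e^{\frac12\operatorname{Tr}\log(1+\omega K)}$$

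satisfies $U(1)=1+O(N^{-1})$.

**A rough bound.** Realize $\zeta$ through the Takagi factorization of $\omega K$, with singular values $\Sigma_l$. Then $\sum\Sigma_l\lesssim\sqrt N$. By (2.5),

$$|U(\omega)|\lesssim\mathbb E\,e^{\|\zeta\|_2^2/2}=\prod_l(1-\Sigma_l)^{-1/2}\le e^{C\sqrt N}. \tag{A.1}$$

**Resummation.** Following [14], put
$$\varphi(\zeta):=(1+\zeta)e^{-\zeta+\zeta^2/2}=1+O(\zeta^3),$$
$$K_\omega:=\omega K(1+\omega K)^{-1}=\omega K-\omega^2K(1+\omega K)^{-1}K .$$

The rows of $K$ have $\ell^2$-norm $O(N^{-1/2})$, so the entries of $K_\omega$ are $O(1/N)$. For a polynomial $h$ we have

$$\mathbb E_{\omega K}\,e^{-\zeta\cdot\zeta/2}h(\zeta)=\det(1+\omega K)^{-1/2}\,\mathbb E_{K_\omega}h(\zeta) \tag{A.2}$$

as formal power series in $\omega$, where the left hand side is expanded by Wick's rule. For real positive definite $K$ this is a Gaussian integration. It extends to all complex symmetric $K$ because the coefficients are polynomials in the entries of $K$.

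Let $H_r$ be the homogeneous part of degree $2r$ of $\prod_i\varphi(\zeta_i)$. Parts of odd degree have zero expectation, and $\mathbb E_{K_\omega}H_r=O(\omega^r)$. The Taylor series of $W(\omega K)$ is obtained by termwise integration. By (A.2), for each $J$ the analytic function

$$U_J(\omega):=\sum_{r=0}^J\mathbb E_{K_\omega}H_r$$

therefore agrees with $U$ up to and including order $\omega^J$.

**Size of the terms.** The Taylor coefficients of $\varphi$ are bounded, and those of orders one and two vanish. For $0<x\le1/2$, the sum of the absolute values of the coefficients of $H_r$ is thus at most $x^{-2r}e^{CNx^3}$. For $1\le r\le N$ we choose $x=\frac12(r/N)^{1/3}$. Each monomial has $(2r-1)!!\le(2r)^r$ pairings, so

$$|\mathbb E_{K_\omega}H_r|\le(2r)^r\Big(\frac CN\Big)^rC^r\Big(\frac Nr\Big)^{2r/3}\le\Big(\frac{C'r}N\Big)^{r/3}.$$

In addition $H_0=1$ and $H_1=0$. The term $H_2$ is a constant multiple of $\sum_i\zeta_i^4$, so its expectation is $O(N^{-1})$. With $J=\lceil N^{2/3}\rceil$ we conclude that $U_J=1+O(N^{-1})$ on the disc $|\omega|\le R_0$.

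The difference $U-U_J$ vanishes to order $J+1$ at the origin. By (A.1) it is at most $e^{C\sqrt N}$ on this disc. The Schwarz lemma gives

$$|U(1)-U_J(1)|\le R_0^{-J}e^{C\sqrt N}\le N^{-1},$$

which completes the proof. ∎
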